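\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{pro}{Proposition}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\cN}{\mathcal N}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\fM}{\mathfrak M}
\newcommand{\ve}{\varepsilon}

\begin{document}
\title[Spectral projection operators on groups of step two]
{Spectral projection operators on arbitrary nilpotent Lie groups of step two: an $L^p$ dichotomy and sharp summability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we determine all nilpotent Lie groups $\cN$ of step two on which the Laguerre spectral projection operators $\PP_m$ are bounded on $L^p(\cN)$ for some $p\ne2$. They are the groups for which the quadratic forms $\langle|B^\tau|y,y\rangle$ given by the group law are uniformly comparable to diagonal forms in finitely many bases. On such a group the Abel sum $\sum_mR^m\PP_m\phi$ tends to $\phi$ in $L^p(\cN)$ for all $1<p<\infty$. On any other group, the only operators $\sum_mF(m)\PP_m$ with $F$ bounded that are $L^p$ bounded for some $p\neq2$ are the multiples of the identity. We also replace the Abel sum by Riesz means. For non-degenerate groups $\R^{2n}\times\R^r$ and $|1/p-1/2|\geq1/(2n+2)$, we find the exact orders of Riesz summability and the exact growth exponent of $\|\PP_m\|_{p\to p}$. As an application, the Cauchy--Szeg\H{o} projection of an irreducible bounded symmetric domain of non-tube type and rank at least two is $L^p$ bounded only for $p=2$.
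\end{abstract}
\maketitle

\section{Introduction}
On the Heisenberg group $\mathcal H_n$, the joint spectrum of the sub-Laplacian and the central derivative is a fan of rays. Strichartz \cite{S} proved that the projections onto these rays are bounded on $L^p$, $1<p<\infty$, and that the resulting expansion of an $L^p$ function is Abel summable. Chang--Tie \cite{CT} treated these projections by Laguerre calculus, and Narayanan--Sanjay--Yasser \cite{NSY} extended Strichartz's theorem to H-type groups. Using the Laguerre calculus of Chang--Markina--Wang \cite{CMW}, Kang--Chang--Wang \cite[Theorems 1.2 and 1.3]{KCW} extended it to all non-degenerate groups of step two. We ask whether non-degeneracy is needed, and how far Abel summation can be weakened.

Let $\cN=\R^D\times\R^r$, $r\geq1$, carry the multiplication
\[
(x,t)\cdot(y,s)=(x+y,\,t+s+2B(x,y)),
\]
where $B$ is a skew-symmetric bilinear map whose values span $\R^r$. Every simply connected nilpotent Lie group of step two has this form. For $\tau\in\R^r$, write $B^\tau$ for the form $\tau\cdot B$ and for its matrix, and put
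\[
\mathcal B^\tau:=[(B^\tau)^tB^\tau]^{1/2},\qquad q_\tau(y):=\langle\mathcal B^\tau y,y\rangle .
\]
Let $2n$ be the maximal rank of $B^\tau$. It is attained on an open cone $\Omega\subset\R^r$ of full measure. The group is \emph{non-degenerate} if $D=2n$ and $\Omega=\R^r\setminus\{0\}$. For $\tau\in\Omega$, let $\pm i\mu_1(\tau),\dots,\pm i\mu_n(\tau)$, $\mu_j(\tau)>0$, be the nonzero eigenvalues of $B^\tau$. With the Laguerre polynomials $L^{(n-1)}_m$, set
\[
\varphi_m(u):=(2/\pi)^ne^{-u}L_m^{(n-1)}(2u),\qquad
Q_m(y,\tau):=\mu_1(\tau)\cdots\mu_n(\tau)\,\varphi_m(q_\tau(y)),
\]
\begin{equation}\label{fibre}
P_m^\tau f(y):=\int_{(\ker B^\tau)^\perp}e^{-2iB^\tau(y,x)}f(y-x)\,Q_m(x,\tau)\,dx .
\end{equation}
The \emph{spectral projection operator} $\PP_m$ is defined on $L^2(\cN)$ by
\[
\widetilde{\PP_m\phi}(\cdot,\tau)=P_m^\tau\widetilde\phi(\cdot,\tau),\qquad\text{where}\quad
\widetilde\phi(y,\tau)=\int_{\R^r}e^{-it\cdot\tau}\phi(y,t)\,dt .
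\]
On a non-degenerate group this is the operator of \cite{KCW}. The $\PP_m$ are always mutually orthogonal projections whose sum is the identity. We write $N:=\sum_m m\PP_m$, so that $F(N)=\sum_{m\ge0}F(m)\PP_m$.

We call a set $\cQ$ of nonnegative quadratic forms on $\R^D$ \emph{rectangular} if there are a constant $C$ and finitely many bases of $\R^D$ such that every $q\in\cQ$ satisfies
\begin{equation}\label{rect}
\sum_iy_i^2\,q(e_i)\le C\,q\Big(\sum_iy_ie_i\Big)\qquad\text{for all }y_1,\dots,y_D\in\R,
\end{equation}
for one of these bases $(e_i)$. The reverse inequality always holds with constant $D$. So the condition says that the sets $\{q\le1\}$ are comparable to boxes whose edges have only finitely many directions. We call $\cN$ \emph{rectangular} if $\{q_\tau:\tau\in\R^r\}$ is. This does not depend on the inner product of $\R^D$ (Lemma \ref{lem:metric}).

\begin{thm}\label{thm:main}
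For a nilpotent Lie group $\cN$ of step two, the following are equivalent.
\begin{enumerate}
\item[(i)] $\cN$ is rectangular.
\item[(ii)] For every $1<p<\infty$, all $\PP_m$ are bounded on $L^p(\cN)$, the series $\sum_mR^m\PP_m$ converges in operator norm for $0<R<1$, and
\[
\lim_{R\to1^-}\sum_{m=0}^\infty R^m\PP_m\phi=\phi\quad\text{in }L^p(\cN),\qquad\text{for all }\phi\in L^p(\cN).
\]
\item[(iii)] For some $p\in(1,\infty)\setminus\{2\}$ and some bounded non-constant sequence $F$, the operator $F(N)$ is bounded on $L^p(\cN)$.
\end{enumerate}
\end{thm}

Non-degenerate groups are rectangular, since there $q_\tau(y)\approx|\tau||y|^2$. The class of rectangular groups is closed under direct products and under quotients by proper subspaces of $\R^r$, so it contains many degenerate groups. On the other hand, on a rectangular group $\ker B^\tau$ takes only finitely many values. Thus on the free group of step two with three or more generators, no $\PP_m$ and no Abel mean is $L^p$ bounded for any $p\neq2$.

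For the quantitative results, put $d:=2n+r$ and
\[
\gamma(p):=\max\Big\{d\Big|\frac1p-\frac12\Big|-\frac12,\ (n+r-1)\Big|\frac1p-\frac12\Big|\Big\},\qquad
S_M^\delta:=\sum_{m<M}\Big(1-\frac mM\Big)^\delta\PP_m .
\]
The maximum equals its first term exactly when $|1/p-1/2|\ge1/(2n+2)$.

\begin{thm}\label{thm:upper}
Let $\cN$ be rectangular and $1<p<\infty$. Then $\|\PP_m\|_{p\to p}\le C_\ve(1+m)^{\gamma(p)+\ve}$ for every $\ve>0$. If $\delta>\gamma(p)$, then $S_M^\delta\phi\to\phi$ in $L^p(\cN)$ as $M\to\infty$, for all $\phi\in L^p(\cN)$.
\end{thm}

\begin{thm}\label{thm:sharp}
Let $\cN$ be non-degenerate, $1<p<\infty$ and $|1/p-1/2|\ge1/(2n+2)$. Then $\|\PP_m\|_{p\to p}\geq c(1+m)^{\gamma(p)}$ with $c>0$. For $\delta\geq0$, we have $S_M^\delta\phi\to\phi$ for all $\phi\in L^p(\cN)$ if and only if
\[
\delta>d\,|1/p-1/2|-1/2 .
\]
\end{thm}

In particular, on a non-degenerate group the Riesz means converge in every $L^p$, $1<p<\infty$, if and only if $\delta\ge(d-1)/2$. We do not determine the critical order for $0<|1/p-1/2|<1/(2n+2)$, and we do not claim that $\gamma(p)$ is optimal on degenerate groups.

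When $r=2$, the groups in Theorem \ref{thm:main} can be listed. By a \emph{Jordan pencil of size $k$} we mean $\left(\begin{smallmatrix}0&A\\-A^t&0\end{smallmatrix}\right)$ with $A=a(\tau)I_k+b(\tau)J_k$, where $a,b$ are independent linear forms and $J_k$ is the upper triangular nilpotent Jordan block.

\begin{cor}\label{cor:two}
Let $r=2$. The conditions of Theorem \ref{thm:main} hold if and only if, in some basis of $\R^D$, $B^\tau$ is a direct sum of zero blocks, pencils invertible for all $\tau\ne0$, and Jordan pencils of size at most two.
\end{cor}

The Cauchy--Szeg\H{o} projection of a Siegel domain of type II is a part of $\PP_0$, and our method applies to it. For irreducible bounded symmetric domains of tube type and higher rank, this projection is $L^p$ bounded only for $p=2$; see B\'ekoll\'e--Bonami \cite{BB} and Ballesta Yag\"ue--Garrig\'os \cite{BG}. The non-tube case is recorded as open in \cite[\S4.1]{BG}.

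\begin{cor}\label{cor:szego}
Let $1<p<\infty$, $p\ne2$. The Cauchy--Szeg\H{o} projection of an irreducible symmetric domain of non-tube type and rank at least two is unbounded on $L^p$ of the Shilov boundary, both in the Siegel realization and in the bounded realization.
\end{cor}

Let us compare with earlier work. The approach of \cite{S,NSY,KCW} rests on Calder\'on--Zygmund kernels, which are not available on degenerate groups, and we do not use the $L^p$ results of these papers. Nagel--Ricci--Stein \cite{NRS} treated Cauchy--Szeg\H{o} projections of quadratic CR manifolds attached to polyhedral cones by means of flag kernels. On H-type groups, the multiplier theorems of M\"uller--Ricci--Stein \cite{MRS} apply to $F(N)$ and give conditions valid for all $p$ at once. Interpolating a summability result of that kind with $L^2$ gives at best the order $(d-1)|1/p-1/2|$, which exceeds $\gamma(p)$ for every $p\neq2$. Sharp $L^2\to L^p$ bounds for a single $P_m^\tau$ are due to Koch--Ricci \cite{KR}. Riesz means of the sub-Laplacian itself are a different family of operators; for these see M\"uller--Niedorf--Seeger--Stovall \cite{MNSS}.

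Our upper bounds follow the Fefferman--Stein passage from restriction estimates to Riesz means \cite{F2}, in the weighted form used by Christ \cite{Ch}. The negative result ends with Fefferman's Besicovitch set argument \cite{F1}. The main new steps are the removal of the twisting factor in \eqref{fibre} (Proposition \ref{pro:untwist}) and a rigidity theorem for semialgebraic families of multipliers (Proposition \ref{pro:rigid}).

The plan is as follows. Section 2 collects facts on Laguerre projections and rectangular families. In Section 3 we localize in $\tau$ and estimate the localized operators uniformly. Theorems \ref{thm:upper} and \ref{thm:sharp} are proved in Section 4. Theorem \ref{thm:main} and the two corollaries are proved in Section 5.

\section{Preliminary}
\subsection{Laguerre projections}
Identify $\R^{2n}$ with $\CC^n$ and let $\omega(x,x')=\operatorname{Im}\sum_jx_j\overline{x_j'}$. The special Hermite projections
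\[
\Pi_mf(x)=\int_{\R^{2n}}e^{2i\omega(x,x')}\varphi_m(|x-x'|^2)f(x')\,dx'
\]
are mutually orthogonal projections on $L^2(\R^{2n})$ with sum $I$, and
\begin{equation}\label{gen}
\sum_{m\ge0}z^m\varphi_m(u)=(2/\pi)^n(1-z)^{-n}e^{-\kappa(z)u},\qquad \kappa(z):=\frac{1+z}{1-z},\quad|z|<1
\end{equation}
(cf. \cite{Th}). For $\tau\in\Omega$, the normal form of a skew-symmetric matrix gives a linear isomorphism $S_\tau:\R^{2n}\to(\ker B^\tau)^\perp$ with $B^\tau(S_\tau x,S_\tau x')=\omega(x,x')$ and $q_\tau(S_\tau x)=|x|^2$. In particular,
\begin{equation}\label{CS}
|B^\tau(y,y')|^2\le q_\tau(y)\,q_\tau(y').
\end{equation}
In the coordinates $y=S_\tau x+v$, $v\in\ker B^\tau$, we have $P_m^\tau=\Pi_m\otimes I$. This gives the $L^2$ properties of $\PP_m$ stated above.

The rank of $B^\tau$ is constant on $\Omega$, so \eqref{fibre} shows that $P_m^\tau$ is strongly continuous in $\tau\in\Omega$ on $L^2(\R^D)$. The same holds for $F^\tau:=\sum_mF(m)P_m^\tau$ if $F$ is bounded, because $\sum_m\|P_m^\tau f\|_2^2=\|f\|_2^2$ converges locally uniformly by Dini's theorem.

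We shall also use the forms $q_\tau^*(\xi):=|S_\tau^t\xi|^2$, $\tau\in\Omega$. The matrix of $q^*_\tau$ is zero on $\ker B^\tau$ and is the inverse of $\mathcal B^\tau$ on $(\ker B^\tau)^\perp$.

\subsection{Rectangular families}
Given a finite spanning set of a vector space, we call a basis chosen from it \emph{maximal} if the absolute value of its determinant is as large as possible. By Cramer's rule, every vector of the set has coordinates in $[-1,1]$ with respect to a maximal basis.

\begin{lem}\label{lem:rect}
Let $\cQ$ be rectangular. Then its members have only finitely many different kernels, and the closure of $\cQ$ and its restriction to any subspace are rectangular. If its members are positive definite, the dual forms are a rectangular family.
\end{lem}
\begin{proof}
Inequality \eqref{rect} is a closed condition, and it implies that $\ker q$ is spanned by some of the $e_i$. If $q\approx\sum a_iy_i^2$ with all $a_i>0$, the dual form is $\approx\sum a_i^{-1}\xi_i^2$. Finally, the restriction of $q$ to a subspace is $\approx\sum a_i\ell_i^2$, where the linear forms $\ell_i$ belong to a fixed finite set. Choose a maximal basis of their span among the $\sqrt{a_i}\,\ell_i$. Dropping the other terms changes the sum by a bounded factor, and what remains is diagonal in one of finitely many bases.
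\end{proof}

\begin{lem}\label{lem:dual}
$\cN$ is rectangular if and only if $\{q_\tau^*:\tau\in\Omega\}$ is rectangular. In this case $Z=\ker B^\tau$ is independent of $\tau\in\Omega$.
\end{lem}
\begin{proof}
Under either hypothesis, $\ker B^\tau$ takes finitely many values $Z_i$ on $\Omega$. The linear subspaces $\{\tau:B^\tau Z_i=0\}$ cover $\Omega$, so one of them is $\R^r$. Hence the kernel is a fixed space $Z$. The forms $q_\tau$ and $q^*_\tau$ vanish on $Z$ and are dual to each other on $Z^\perp$. Now apply Lemma \ref{lem:rect} and the density of $\Omega$.
\end{proof}

\begin{lem}\label{lem:metric}
A change of the inner product of $\R^D$ changes $q_\tau(y)$ by a factor bounded above and below independently of $\tau$ and $y$.
\end{lem}
\begin{proof}
We have $|B^\tau y|=\sup_{|x|\le1}|B^\tau(x,y)|$, and diagonalizing $\mathcal B^\tau$ gives
\[
q_\tau(y)=\frac2\pi\int_0^\infty\min_{y=y'+y''}\big(|y'|^2+u^2|B^\tau y''|^2\big)\frac{du}{u^2}.
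\]
The integrand changes by a bounded factor.
\end{proof}

\section{The kernels of the localized operators}
In this section $\cN$ is rectangular. By Lemmas \ref{lem:rect} and \ref{lem:dual}, it is the direct product of the abelian group $Z$ and the rectangular group $Z^\perp\times\R^r$, and $F(N)$ acts on the second factor only. So we assume $D=2n$.

\subsection{Adapted coordinates}
The first lemma controls the absolute value of a matrix, with constants independent of its eigenvalues.

\begin{lem}\label{lem:abs}
Let $H_0$ be an invertible Hermitian $D\times D$ matrix and $S=|H_0|^{-1/2}$. There is a holomorphic matrix function $G$ on $\{V\in\CC^{D\times D}:\|V\|<1/2\}$, with $G(0)=I$ and $\|G\|\le4D$, such that
\[
G(V)=\big(S\,|H_0+S^{-1}VS^{-1}|\,S\big)^{-1}\qquad\text{for Hermitian }V.
\]
\end{lem}
\begin{proof}
For real $u$, the matrix $U_u=|H_0|(H_0-iu)^{-1}$ has norm at most $1$. Let $H=H_0+S^{-1}VS^{-1}$. Then $H-iu=(H_0-iu)S(I+U_uV)S^{-1}$ is invertible. For Hermitian $V$ we have $|H|^{-1}=\pi^{-1}\int_\R(H-iu)^{-1}(H+iu)^{-1}du$, so $S^{-1}|H|^{-1}S^{-1}$ equals
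\[
G(V):=\frac1\pi\int_\R(I+U_uV)^{-1}\,|H_0|(H_0^2+u^2)^{-1}\,(I+VU_{-u})^{-1}du .
\]
For all $\|V\|<1/2$ the outer factors have norm at most $2$. The middle factor is positive, and its trace has integral $\pi D$. The lemma follows.
\end{proof}

Fix the finitely many bases in \eqref{rect}. Let $\mathcal V\subset\R^r$ be the set of all nonzero vectors $B(e_i,e_j)$ formed from them. It is finite and spans $\R^r$. Suppose that $\tau_0\in\Omega$ and $\tau_0\cdot b\ne0$ for all $b\in\mathcal V$. Take the basis $(e_i)$ belonging to $q_{\tau_0}$, put
\[
\hat e_i=q_{\tau_0}(e_i)^{-1/2}e_i,\qquad \hat b=(\tau_0\cdot b)^{-1}b\quad(b\in\mathcal V),
\]
and choose a maximal basis $\hat b_1,\dots,\hat b_r$ among the $\hat b$. The coordinates given by $y=\sum y_i\hat e_i$, $t=\sum t_k\hat b_k$ and $\tau_k=\tau\cdot\hat b_k$ are called \emph{adapted to} $\tau_0$. In them $\tau_0=(1,\dots,1)$. The functions $q_\tau$ are not redefined; they are only written in the new coordinates.

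\begin{lem}\label{lem:slow}
There is $\eta_0\in(0,1/2)$ such that, with $|\cdot|$ denoting the Euclidean norms of the adapted coordinates, $|B(x,y)|\le C|x||y|$ and
\begin{equation}\label{slow}
C^{-1}|y|^2\le q_\tau(y)\le C|y|^2,\qquad|\partial_\tau^\beta q_\tau(y)|\le C_\beta|y|^2\qquad\text{for }|\tau-\tau_0|\le\eta_0 .
\end{equation}
The constants $\eta_0,C,C_\beta$ are independent of $\tau_0$.
\end{lem}
\begin{proof}
If $b=B(e_i,e_j)\ne0$, then $B(\hat e_i,\hat e_j)=B^{\tau_0}(\hat e_i,\hat e_j)\,\hat b$. Its coordinates lie in $[-1,1]$ by \eqref{CS} and maximality. This is the first assertion. By \eqref{rect}, $q_{\tau_0}(y)\approx|y|^2$, and hence
\[
|B^{\tau-\tau_0}(x,y)|\le C|\tau-\tau_0|\,q_{\tau_0}(x)^{1/2}q_{\tau_0}(y)^{1/2}.
\]
Apply Lemma \ref{lem:abs}, for the original inner product, with $H_0=iB^{\tau_0}$ and $V=iSB^{\tau-\tau_0}S$. Then $\|V\|\le C|\tau-\tau_0|$, $\langle S^{-1}y,S^{-1}y\rangle=q_{\tau_0}(y)$, and $q_\tau(y)=\langle G(V)^{-1}S^{-1}y,S^{-1}y\rangle$. By Cauchy's estimates, on a ball of fixed radius $\|G-I\|\le1/2$ and all derivatives of $G^{-1}$ are bounded. This gives \eqref{slow}.
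\end{proof}

Fix a small $\eta>0$. Choose a smooth $\chi_0\geq0$, supported in $[(1+\eta)^{-1},1+\eta]$, such that the cubes of the functions $\chi_0(\pm(1+\eta)^{-j}\,\cdot\,)$, $j\in\mathbb Z$, add up to $1$ on $\R\setminus\{0\}$. For each $b\in\mathcal V$ evaluate one of these functions at $\tau\cdot b$, and multiply over $b$. Let $\chi_\alpha(\tau)$ run through the nonzero products, so that $\sum_\alpha\chi_\alpha^3=1$ almost everywhere. Write $\chi(D_t)$ for multiplication of $\widetilde\phi$ by $\chi(\tau)$. The Hilbert space valued Littlewood--Paley inequality on the line, used once in each direction $b$, gives
\begin{equation}\label{LP}
\Big\|\Big(\sum_\alpha|\chi_\alpha(D_t)\phi|^2\Big)^{1/2}\Big\|_p\le C_p\|\phi\|_p,\qquad1<p<\infty .
\end{equation}

For the rest of this section, fix $\chi=\chi_\alpha$ and $\tau_0\in\Omega$ with $\chi(\tau_0)\ne0$. We use the coordinates adapted to $\tau_0$, with their Lebesgue measure as Haar measure. If $\eta$ is small enough, $\chi$ is supported in $|\tau-\tau_0|<\eta_0$. Its derivatives are bounded, because every $\hat b$ has bounded coordinates. \emph{All constants below are independent of $\alpha$.}

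The measures $(\det q_\tau)^{1/2}dy$ and $dt\,d\tau$ do not depend on the coordinates. Hence, for finitely supported $F$ and for $F(m)=z^m$, $|z|<1$, we have $F(N)\chi(D_t)\phi=\phi*K_F$, where
\begin{equation}\label{KF}
K_F(y,t)=\int_{\R^r}e^{it\cdot\tau}a(\tau)\sum_mF(m)\varphi_m(q_\tau(y))\,d\tau,\qquad a(\tau)=\frac{\chi(\tau)(\det q_\tau)^{1/2}}{(2\pi)^r}.
\end{equation}
By \eqref{slow}, all derivatives of $a$ are bounded.

\subsection{A restriction estimate and a pointwise estimate}
\begin{lem}\label{lem:restr}
Let $2<s<\infty$ and $\vartheta:=1-2/s>1/(n+1)$. Then
\[
\|\PP_m\chi(D_t)\|_{2\to s}^2\le C(1+m)^{n\vartheta-1}.
\]
\end{lem}
\begin{proof}
The left side equals $\|\PP_m\chi^2(D_t)\|_{s'\to s}$. For $m=0$ the kernel of this operator is bounded, and we interpolate with $L^2$. Let $m\ge1$ and $z=e^{-1/m+i\theta}$. Take a smooth partition of unity $\{\beta_j:1\le2^j\le m\}$ on $\R/2\pi\mathbb Z$ such that, with $\nu=2^j/m$, we have $|\beta_j'|\lesssim\nu^{-1}$ and $\beta_j$ is supported in a set of length $O(\nu)$ on which $|1-z|\approx\nu$. Then
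\[
\PP_m\chi^2(D_t)=\frac e{2\pi}\sum_jT_j,\qquad T_j=\int_{-\pi}^\pi e^{-im\theta}\beta_j(\theta)\,z^N\chi^2(D_t)\,d\theta,
\]
and $\|T_j\|_{2\to2}\lesssim\nu$.

Use polar coordinates $\tau=\rho\dot\tau$ and $q_\tau=\rho q_{\dot\tau}$. By \eqref{gen} and \eqref{KF}, the kernel of $T_j$ is a constant times the integral over $\dot\tau\in S^{r-1}$ of
\[
I=\int_{-\pi}^\pi e^{-im\theta}\beta_j(\theta)(1-z)^{-n}h(\zeta(\theta))\,d\theta,
\]
where
\[
\zeta(\theta)=q_{\dot\tau}(y)\kappa(z)-it\cdot\dot\tau,\qquad h(\zeta)=\int_0^\infty e^{-\rho\zeta}(a\chi)(\rho\dot\tau)\rho^{r-1}d\rho .
\]
Since $\rho\approx1$ on the support, $|h(\zeta)|+|h'(\zeta)|\lesssim(1+|\zeta|)^{-2}$ for $\operatorname{Re}\zeta\ge0$. Since $\kappa$ is a M\"obius map, $\zeta(\theta)$ is constant or runs once around a circle, and $\operatorname{Re}\zeta(\theta)\geq0$. The part of any circle lying in $\{|\zeta|\le R\}$ has length at most $2\pi R$. So the total variation of $h(\zeta(\theta))$ is bounded, uniformly in $y,t,\dot\tau,m$. One integration by parts gives $|I|\lesssim m^{-1}\nu^{-n}$. By the Riesz--Thorin theorem,
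\[
\|T_j\|_{s'\to s}\lesssim\nu^{1-\vartheta}(m^{-1}\nu^{-n})^\vartheta=m^{n\vartheta-1}2^{j(1-(n+1)\vartheta)},
\]
and we can sum in $j$.
\end{proof}

\begin{lem}\label{lem:bump}
Let $\psi\in C_c^\infty(-2,2)$, $1\le\lambda\le M$ and $F(m)=\psi(\lambda(1-m/M))$. Then, for $s,\vartheta$ as in Lemma \ref{lem:restr} and every $L>0$,
\begin{gather}
\|F(N)\chi(D_t)\|_{2\to s}^2\le CM^{n\vartheta}\lambda^{-1},\label{2s}\\
|K_F(y,t)|\le C_LM^n\Big(1+\frac{\sqrt M|y|+|t|}\lambda\Big)^{-L},\label{point}
\end{gather}
with constants independent of $\lambda$ and $M$.
\end{lem}
\begin{proof}
By orthogonality and the Cauchy--Schwarz inequality, the left side of \eqref{2s} is at most $C\sum_m|F(m)|^2(1+m)^{n\vartheta-1}$. If $\lambda\ge4$, this sum has $O(M/\lambda)$ terms, all with $m\approx M$. If $\lambda<4$, it runs over $m\le3M$. In both cases \eqref{2s} follows.

Let $g(x)=e^x\psi(\lambda(1-x))$ and $z_u=e^{(-1+iu)/M}$. Then
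\[
F(m)=\frac1{2\pi}\int_\R\hat g(u)z_u^m\,du,\qquad|\hat g(u)|\lesssim\lambda^{-1}(1+|u|/\lambda)^{-L-2}.
\]
Put $\langle u\rangle=1+|u|$. From $1-|z_u|^2\approx1/M$ and $1/M\lesssim|1-z_u|\lesssim\langle u\rangle/M$ we get
\[
\operatorname{Re}\kappa(z_u)=\frac{1-|z_u|^2}{|1-z_u|^2}\gtrsim\frac M{\langle u\rangle^2},\qquad|\kappa(z_u)|\lesssim\langle u\rangle\operatorname{Re}\kappa(z_u).
\]
With \eqref{slow}, this gives $|\partial_\tau^\beta e^{-\kappa(z_u)q_\tau(y)}|\lesssim\langle u\rangle^{|\beta|}e^{-cM|y|^2/\langle u\rangle^2}$. By \eqref{gen} and integration by parts in \eqref{KF}, the kernel of $z_u^N\chi(D_t)$ is bounded by
\[
CM^n\Big(1+\frac{\sqrt M|y|+|t|}{\langle u\rangle}\Big)^{-L}\le CM^n\Big(1+\frac{|u|}\lambda\Big)^L\Big(1+\frac{\sqrt M|y|+|t|}\lambda\Big)^{-L}.
\]
Integration against $|\hat g(u)|$ proves \eqref{point}.
\end{proof}

\subsection{A weighted inequality}
For $X\in\cN\setminus\{0\}$, let
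\[
\fM_Xw(g)=\sup_{h>0}\frac1{2h}\int_{-h}^h|w(g\cdot uX)|\,du .
\]
This is the Hardy--Littlewood operator on each coset of the subgroup $\R X$, so it is bounded on $L^p(\cN)$ for $p>1$. Let $\fM$ be the sum of the compositions $\fM_{e_1}\cdots\fM_{e_{2n}}\fM_{b_1}\cdots\fM_{b_r}$ over our finitely many bases $(e_i)$ and all $b_1,\dots,b_r\in\mathcal V$. It is bounded on $L^p(\cN)$ for $p>1$, and it does not depend on $\alpha$.

\begin{lem}\label{lem:weight}
Let $F$ be as in Lemma \ref{lem:bump}, $1/(n+1)<\vartheta<1$ and $\ve>0$. Then, for all $w\geq0$,
\[
\int_\cN|F(N)\chi_\alpha(D_t)\phi|^2w\le C\lambda^{d\vartheta-1+\ve}\int_\cN|\phi|^2\,w^*,\qquad w^*:=\big(\fM(w^{1/\vartheta})\big)^\vartheta .
\]
\end{lem}
\begin{proof}
The inequality does not depend on the normalization of the Haar measure, so we may use adapted coordinates. For $\rho\ge1$ let
\[
U_\rho=\{(y,t):|y|\le\rho\lambda/\sqrt M,\ |t|\le\rho^2\lambda\},\qquad|U_\rho|=c\rho^{2n+2r}\lambda^dM^{-n}.
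\]
These sets are symmetric. Since $\lambda^2/M\le\lambda$ and $B$ is bounded, $U_\rho U_\rho\subset U_{C\rho}$. For the same reason, each $(y,t)\in U_\rho$ equals $(y_1\hat e_1)\cdots(y_{2n}\hat e_{2n})\cdot(0,t')$, where $t'=t-2\sum_{i<j}y_iy_jB(\hat e_i,\hat e_j)=O(\rho^2\lambda)$. The map $(y,t)\mapsto(y,t')$ preserves measure. Hence
\begin{equation}\label{avg}
\frac1{|U_\rho|}\int_{gU_\rho}w\le\Big(\frac1{|U_\rho|}\int_{gU_\rho}w^{1/\vartheta}\Big)^\vartheta\le Cw^*(g).
\end{equation}

Take $\rho=\lambda^{\ve/(2n+2r)}$ and $U=U_\rho$. Let $T_0$ and $T_1$ be the convolutions with $K_F1_U$ and $K_F1_{U^c}$. By \eqref{point} with $L$ large,
\[
|K_F|1_{U^c}\lesssim\lambda^{-1}\sum_{k\ge1}2^{-k}|U_{2^k\rho}|^{-1}1_{U_{2^k\rho}} .
\]
The Cauchy--Schwarz inequality and \eqref{avg} give $\int|T_1\phi|^2w\lesssim\int|\phi|^2w^*$. This is enough for $T_1$, as $d\vartheta>1$. With $s=2/(1-\vartheta)$, Young's inequality gives $\|T_1\|_{2\to s}\lesssim\lambda^{-1}M^{n\vartheta/2}$. Therefore $T_0$ also satisfies the bound \eqref{2s}.

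On $gU$ the function $T_0\phi$ depends only on the values of $\phi$ on $gU^2$, and $gU\subset hU^3$ for $h\in gU^2$. By H\"older's inequality and \eqref{avg},
\[
\int_{gU}|T_0\phi|^2w\lesssim\frac{M^{n\vartheta}}\lambda\Big(\int_{gU}w^{1/\vartheta}\Big)^\vartheta\int_{gU^2}|\phi|^2\lesssim\frac{M^{n\vartheta}|U|^\vartheta}\lambda\int_{gU^2}|\phi|^2w^* .
\]
Integrate in $g$, divide by $|U|\approx|U^2|$, and use $M^n|U|\approx\lambda^{d+\ve}$.
\end{proof}

\section{The spectral projection decomposition in $L^p$}
\subsection{Convergence of the Riesz means}
\begin{pro}\label{pro:bump}
Let $\cN$ be rectangular, $1<p<\infty$, $\ve>0$ and $\psi\in C_c^\infty(-2,2)$. Then
\[
\|\psi(\lambda(1-N/M))\|_{p\to p}\le C\lambda^{\gamma(p)+\ve},\qquad1\le\lambda\le M .
\]
\end{pro}
\begin{proof}
Call the operator $T$. By duality and interpolation with $L^2$, we may assume $1-2/p\ge1/(n+1)$. Choose $\vartheta$ slightly larger than $1-2/p$. Then $w\mapsto w^*$ is bounded on $L^{(p/2)'}$. Summing the inequality of Lemma \ref{lem:weight} over $\alpha$ and taking the supremum over $\|w\|_{(p/2)'}\le1$, we get
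\[
\Big\|\Big(\sum_\alpha|T\chi_\alpha(D_t)\phi_\alpha|^2\Big)^{1/2}\Big\|_p\lesssim\lambda^{\gamma(p)+\ve}\Big\|\Big(\sum_\alpha|\phi_\alpha|^2\Big)^{1/2}\Big\|_p .
\]
Now $\langle T\phi,\phi'\rangle=\sum_\alpha\langle T\chi_\alpha(D_t)\phi_\alpha,\chi_\alpha(D_t)\phi'\rangle$ with $\phi_\alpha=\chi_\alpha(D_t)\phi$. The result follows from \eqref{LP} for $p$ and $p'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
For $m\ge1$, take $\lambda=M=m$ and $\psi$ supported in $(-1,1)$ with $\psi(0)=1$. Then the operator in Proposition \ref{pro:bump} is $\PP_m$. For $\PP_0$, take $\lambda=M=1$ and $\psi$ supported in $(0,2)$ with $\psi(1)=1$. This proves the first assertion.

Let $\delta>\gamma(p)$. Write $x_+^\delta=\sum_{j\ge0}2^{-j\delta}\psi(2^jx)$ for $x\le1$, with $\psi\in C_c^\infty(1/2,2)$, and substitute $x=1-N/M$, $M\geq1$. By Proposition \ref{pro:bump}, the terms with $2^j\le M$ have a sum of bounded norm. The other terms involve only the at most two $\PP_m$ with $0<M-m<2$, with coefficients $O(M^{-\delta})$. Also $S_M^\delta=\PP_0$ for $0<M\le1$. Therefore
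\begin{equation}\label{unif}
\sup_{M>0}\|S_M^\delta\|_{p\to p}<\infty\qquad\text{if }\delta>\gamma(p).
\end{equation}
For $\phi\in C_c(\cN)$ we have $S_M^\delta\phi\to\phi$ in $L^2$. Since $\gamma$ is continuous, \eqref{unif} also holds for an exponent slightly farther from $2$ than $p$. So H\"older's inequality gives convergence in $L^p$. Density and \eqref{unif} complete the proof.
\end{proof}

\subsection{Sharpness on non-degenerate groups}
Let $\cN$ be non-degenerate. Then \eqref{slow} holds in the original coordinates on compact subsets of $\R^r\setminus\{0\}$. Hence \eqref{KF} and \eqref{point} hold for any fixed $\chi\in C_c^\infty(\R^r\setminus\{0\})$. With $a$ as in \eqref{KF}, we write
\[
\mathcal K[g](y,t):=\int_{\R^r}e^{it\cdot\tau}a(\tau)\,g(q_\tau(y))\,d\tau .
\]

\begin{lem}\label{lem:lower}
Let $1<p\le2$. Let $\Theta$ and $A>0$ be smooth real functions on $[1/4,3/4]$ with $\Theta'\Theta''\neq0$ everywhere. Suppose that, uniformly on this interval,
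\[
g_\nu(v)=A(v)\cos(\nu\Theta(v)+c_\nu)+o(1)\qquad\text{as }\nu\to\infty,
\]
with real $c_\nu$. Then there are $\chi$ and a nonempty open set $Y\subset\R^{2n}\setminus\{0\}$ such that $\|\mathcal K[g_\nu](y,\cdot)\|_{L^p(\R^r)}\gtrsim\nu^{r(1/p-1/2)}$ for $y\in Y$ and large $\nu$.
\end{lem}
\begin{proof}
Fix $y_0\ne0$ and put $f(\tau)=q_\tau(y_0)$. Away from $0$ this function is smooth, positive and homogeneous of degree one. Let $\tau_0$ be a point of the compact hypersurface $\{f=1/2\}$ farthest from the origin. Then $\nabla^2f(\tau_0)$ is definite on the tangent space $\nabla f(\tau_0)^\perp$. By homogeneity, $\nabla^2f(\tau_0)\tau_0=0$ and $\nabla f(\tau_0)\cdot\tau_0=1/2$. So the Hessian $\Theta'\nabla^2f+\Theta''\nabla f\otimes\nabla f$ of $\Theta\circ f$ at $\tau_0$ is block diagonal for the splitting $\R\tau_0\oplus\nabla f(\tau_0)^\perp$, and it is nonsingular.

Take $\chi\ge0$ supported close to $\tau_0$ with $\chi(\tau_0)>0$, and a small ball $Y$ around $y_0$. For $y\in Y$ put
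\[
h(t)=\int e^{it\cdot\tau+i\nu\Theta(q_\tau(y))}\chi(\tau)\,d\tau .
\]
Stationary phase gives $\|h\|_\infty\lesssim\nu^{-r/2}$, and $\|h\|_2\lesssim1$. Hence $\|h\|_{p'}\lesssim\nu^{-r(1/p-1/2)}$. By Plancherel's theorem, and since $\nabla_\tau\Theta(q_\tau(y))\neq0$,
\[
|\langle\mathcal K[g_\nu](y,\cdot),h\rangle|=\frac{(2\pi)^r}2\int a(\tau)\chi(\tau)A(q_\tau(y))\,d\tau+o(1)
\]
uniformly on $Y$. H\"older's inequality finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
The operators $\PP_m$ and $S^\delta_M$ have the same norms on $L^p$ and $L^{p'}$. By Theorem \ref{thm:upper} and the uniform boundedness principle, it is enough to take $p<2$, to bound $\|\PP_M\|_{p\to p}$ from below for large integers $M$, and to show that $\sup_{M\in\mathbb N}\|S_M^\delta\|_{p\to p}<\infty$ forces $\delta>\gamma(p)$.

Let $\phi_M=K_F$ with $F(m)=\psi(1-m/M)$, where $\psi\in C_c^\infty(-2,2)$ equals $1$ on $[0,1]$. By \eqref{point}, $\|\phi_M\|_p\lesssim M^{n-n/p}$. Also $\PP_m\phi_M=\mathcal K[\varphi_m]$ for $m\le M$.

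Put $\nu=2M+n$. The Plancherel--Rotach formula \cite[Theorem 8.22.8]{Sz} says that $g_\nu(v)=\nu^{1/2}\varphi_M(\nu v)$ has the form required in Lemma \ref{lem:lower}, with
\[
\Theta(v)=\sqrt{v(1-v)}-\arccos\sqrt v,\qquad\Theta'(v)=\sqrt{(1-v)/v}.
\]
Since $\mathcal K[\varphi_M](\sqrt\nu\,y,t)=\nu^{-1/2}\mathcal K[g_\nu](y,t)$, integration over $\sqrt\nu\,Y\times\R^r$ gives
\[
\|\PP_M\phi_M\|_p\gtrsim M^{n/p-1/2+r(1/p-1/2)}=M^{\gamma(p)}M^{n-n/p}.
\]
This proves the lower bound.

Now suppose that the $S_M^\delta$ are uniformly bounded on $L^p$. Then the functions
\[
M^{-n}(S_M^\delta\phi_M)(y/\sqrt M,t)=\mathcal K[k_M](y,t),\qquad k_M(u):=M^{-n}\sum_{m<M}\Big(1-\frac mM\Big)^\delta\varphi_m\Big(\frac uM\Big),
\]
are bounded in $L^p(\cN)$. Insert $L_m^{(n-1)}(x)=\sum_j\binom{m+n-1}{n-1+j}(-x)^j/j!$. The sums in $m$ become Riemann sums of beta integrals, and locally uniformly in $u$,
\[
k_M(u)\to k(u):=\Big(\frac2\pi\Big)^n\sum_{j\ge0}\frac{\Gamma(\delta+1)(-2u)^j}{j!\,\Gamma(n+\delta+j+1)}=c\,u^{-(n+\delta)/2}J_{n+\delta}(\sqrt{8u}),
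\]
where $J_{n+\delta}$ is the Bessel function. By Fatou's lemma, $\mathcal K[k]\in L^p(\cN)$ for every choice of $\chi$. By the asymptotics of Bessel functions, Lemma \ref{lem:lower} applies to $g_\nu(v)=\nu^{n+\delta+1/2}k(\nu^2v)$ with $\Theta(v)=\sqrt{8v}$. It gives
\[
\|\mathcal K[k](y,\cdot)\|_p\gtrsim|y|^{-n-\delta-1/2+r(1/p-1/2)}
\]
for all large $y$ in an open cone of $\R^{2n}$. Therefore $n+\delta+1/2-r(1/p-1/2)>2n/p$, that is, $\delta>\gamma(p)$.
\end{proof}

\section{The necessity of rectangularity}
In this section $\cN$ is any group of step two. A family of operators is \emph{R-bounded} on $L^p$ if
\[
\Big\|\Big(\sum_j|T_jf_j|^2\Big)^{1/2}\Big\|_p\le C\Big\|\Big(\sum_j|f_j|^2\Big)^{1/2}\Big\|_p
\]
for all finite sequences $T_j$ in the family, repetitions allowed, and all $f_j\in L^2\cap L^p$. A family of functions on $\R^D$ is called R-bounded if the corresponding Fourier multiplier operators are. This property is preserved, with the same constant, by an invertible linear change of variables common to the whole family, and by bounded pointwise limits.

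\subsection{Reduction to Euclidean multipliers}
\begin{pro}\label{pro:untwist}
Let $\Gamma\subset\Omega$ be open, $F$ bounded and $1<p<\infty$. Suppose that $F(N)1_\Gamma(D_t)$ is bounded on $L^p(\cN)$. Put
\[
\Psi(u):=e^{-u/8}\sum_{m\ge0}F(m)\frac{(u/8)^m}{m!},\qquad u\geq0 .
\]
Then $\{\Psi\circ q_\tau^*:\tau\in\Gamma\}$ is R-bounded on $L^p(\R^D)$.
\end{pro}
\begin{proof}
We first show that $\{F^\tau:\tau\in\Gamma\}$ is R-bounded. This is a general principle for operator-valued multipliers (cf. \cite{CP}). Take $g$ on $\R^r$ with $\hat g\in C_c^\infty$ and $\|g\|_2=1$. For $\tau_j\in\Gamma$ and $f_j,h_j\in C_c(\R^D)$, let
\[
\phi_j=f_j(y)e^{it\cdot\tau_j}\ve^{r/p}g(\ve t),\qquad\phi_j'=h_j(y)e^{it\cdot\tau_j}\ve^{r/p'}g(\ve t).
\]
By the strong continuity of $F^\tau$, as $\ve\to0$,
\[
\langle F(N)1_\Gamma(D_t)\phi_j,\phi_j'\rangle=(2\pi)^{-r}\int\langle F^{\tau_j+\ve\sigma}f_j,h_j\rangle|\hat g(\sigma)|^2d\sigma\to\langle F^{\tau_j}f_j,h_j\rangle .
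\]
By the Marcinkiewicz--Zygmund theorem, a bounded operator on $L^p$ is bounded on $L^p(\ell^2)$. Hence $|\sum_j\langle F^{\tau_j}f_j,h_j\rangle|\le C\|(f_j)\|_{L^p(\ell^2)}\|(h_j)\|_{L^{p'}(\ell^2)}$, which is the claim.

Next we cancel the twisting factor by means of coherent states. For $x\in\CC^n$ and $\mathbf k\in\mathbb Z_{\ge0}^n$, let $c_{\mathbf k}(x)=e^{-|x|^2}(\sqrt2x)^{\mathbf k}/\sqrt{\mathbf k!}$. Then
\[
\sum_{\mathbf k}\overline{c_{\mathbf k}(x)}c_{\mathbf k}(x')=e^{-|x-x'|^2-2i\omega(x,x')},\qquad\sum_{\mathbf k}|c_{\mathbf k}(x)|^2=1 .
\]
Put $c^\tau_{\mathbf k}(S_\tau x+v)=c_{\mathbf k}(x)$ for $v\in\ker B^\tau$, and
\[
T^\tau f=\sum_{\mathbf k}\overline{c_{\mathbf k}^\tau}\,F^\tau(c_{\mathbf k}^\tau f).
\]
We have $|T^\tau f|^2\le\sum_{\mathbf k}|F^\tau(c_{\mathbf k}^\tau f)|^2$ and $\sum_{\mathbf k}|c_{\mathbf k}^\tau f|^2=|f|^2$. So $\{T^\tau:\tau\in\Gamma\}$ is R-bounded.

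It remains to identify $T^\tau$. If $F^\tau$ is replaced by $P_m^\tau$, then $T^\tau$ becomes the ordinary convolution in $x$ with $\varphi_m(|x|^2)e^{-|x|^2}$. By \eqref{gen},
\[
\sum_mz^m\int_{\R^{2n}}\varphi_m(|x|^2)e^{-|x|^2}e^{-ix\cdot S_\tau^t\xi}\,dx=e^{-(1-z)q_\tau^*(\xi)/8}.
\]
So its symbol is $e^{-u/8}(u/8)^m/m!$ with $u=q_\tau^*(\xi)$. The series $\sum_mF(m)P_m^\tau$ converges strongly on $L^2(\ell^2)$. Hence $T^\tau$ has the symbol $\Psi\circ q_\tau^*$.
\end{proof}

\subsection{Semialgebraic families of multipliers}
The next lemma is a variant of Fefferman's argument \cite{F1}.

\begin{lem}\label{lem:bes}
Let $\psi$ be a bounded, continuous, non-constant function on $\R$, and $1<p<2$. The functions $\eta\mapsto\psi(b\cdot\eta)$, $b\in\R^2$, are not R-bounded on $L^p(\R^2)$.
\end{lem}
\begin{proof}
Since $\psi$ is not a polynomial, its inverse Fourier transform $k$ is not supported at $0$. After a dilation we may assume $2\in\operatorname{supp}k$. Then there is $u\in C_c^\infty(-1/2,1/2)$ with $|u|\le1$ and $k*u(2)\ne0$. So $c:=\int_{3/2}^{5/2}|k*u|^p>0$.

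By \cite[Chapter X, Theorem 1]{St}, for every $\ve>0$ there are $J$ rectangles $R_j$ with sides $1$ and $1/J$ such that $|\bigcup R_j|<\ve$, while the translates $R_j+2b_j$ are disjoint. Here $b_j$ is a unit vector along the long side of $R_j$. Let $x_j$ be the center of $R_j$, let $f_j(x)=u(b_j\cdot(x-x_j))1_{R_j}(x)$, and let $T_j$ have the symbol $\psi(b_j\cdot\eta)$. Then $\int_{R_j+2b_j}|T_jf_j|^p=c/J$, so $\|(\sum|T_jf_j|^2)^{1/2}\|_p^p\ge c$. But $\|(\sum|f_j|^2)^{1/2}\|_p\le\ve^{1/p-1/2}$ by H\"older's inequality.
\end{proof}

We use three standard facts on semialgebraic sets (cf. \cite{BCR,vdD}). A set defined from semialgebraic sets by a first order formula is semialgebraic. A semialgebraic family of nonempty sets has a semialgebraic selection. A positive semialgebraic function of $\ve>0$ is asymptotic to $c\ve^\alpha$ as $\ve\to0$, for some $c>0$ and $\alpha\in\mathbb Q$.

\begin{pro}\label{pro:rigid}
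Let $\cQ$ be a semialgebraic set of nonnegative quadratic forms on $\R^D$, invariant under multiplication by positive numbers. Let $\Psi$ be bounded, continuous and non-constant on $[0,\infty)$. If $\{\Psi\circ q:q\in\cQ\}$ is R-bounded on $L^p(\R^D)$ for some $1<p<2$, then $\cQ$ is rectangular.
\end{pro}
\begin{proof}
Suppose that $\cQ$ is not rectangular.

\emph{Step 1: a flag.} For a basis $e$ and $C>0$, let $\cQ(e,C)$ be the set of $q\in\cQ$ satisfying \eqref{rect}. No finite union of these sets is $\cQ$. So there is an ultrafilter $\mathcal U$ on $\cQ$ containing none of them. We say that a property holds for \emph{most} $q$ if it holds on a member of $\mathcal U$.

For $v,v'\in\R^D$, write $v\preceq v'$ if there is $C$ such that $q(v)\le Cq(v')$ for most $q$. This relation is transitive, and any two vectors are comparable. Since $\sqrt q$ is a seminorm, the sets $\{v:v\preceq v'\}$ are subspaces. Hence they form a finite chain $V_0\subsetneq V_1\subsetneq\dots\subsetneq V_k=\R^D$, where $V_0=\{v:v\preceq0\}$. Write $V_j=V_{j-1}\oplus W_j$ and $W=W_1\oplus\dots\oplus W_k$. Choose $u_j\in W_j\setminus\{0\}$ and put $\rho_j(q)=q(u_j)^{1/2}$. By construction:
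\begin{itemize}
\item most $q$ lie in the set $\cQ'$ of forms in $\cQ$ that vanish on $V_0$ and have all $\rho_j(q)>0$;
\item $\lim_{\mathcal U}\rho_j/\rho_{j+1}=0$ for $1\le j<k$;
\item $u_j\preceq v\preceq u_j$ for every $v\in W_j\setminus\{0\}$.
\end{itemize}
For $q\in\cQ'$, let $E_q$ be the linear map equal to $I$ on $V_0$ and to $\rho_j(q)^{-1}I$ on $W_j$. By the last property, the limit $q_\infty=\lim_{\mathcal U}q\circ E_q$ exists. It is a nonnegative form, and
\begin{equation}\label{blocks}
q_\infty\text{ is positive definite on each }W_j .
\end{equation}
If $q_\infty$ were positive definite on $W$, or if $W=0$, then most $q$ would satisfy $q(y)\approx\sum_j\rho_j(q)^2|y_j|^2$ with fixed constants, where $y_j$ is the component of $y$ in $W_j$. So some $\cQ(e,C)$ would belong to $\mathcal U$. Therefore $K:=W\cap\ker q_\infty\ne0$.

\emph{Step 2: a one-parameter group.} The function
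\[
\Delta(q)=\|q\circ E_q-q_\infty\|+\sum_{j<k}\rho_j(q)/\rho_{j+1}(q)
\]
is semialgebraic on $\cQ'$ and has infimum $0$. Select $q^\ve\in\cQ'$, semialgebraically in $\ve>0$, with $\Delta(q^\ve)<\ve$. Then $\rho_j(q^\ve)\sim c_j\ve^{\alpha_j}$ with $\alpha_1>\dots>\alpha_k$. Let $X$ be the linear map equal to $0$ on $V_0$ and to $\alpha_jI$ on $W_j$, and write $E_\ve=E_{q^\ve}$. For each $s>0$, as $\ve\to0$,
\[
q^{s\ve}\circ E_\ve=(q^{s\ve}\circ E_{s\ve})\circ(E_{s\ve}^{-1}E_\ve)\to q_\infty\circ s^X .
\]
The map $E_\ve$ does not depend on $s$. Hence the functions
\begin{equation}\label{orbit}
\xi\mapsto\Psi\big(c\,q_\infty(s^X\xi)\big),\qquad c,s>0,
\end{equation}
form an R-bounded family.

\emph{Step 3: reduction to the plane.} The eigenspaces of $X$ in $W$ are the $W_j$. So by \eqref{blocks}, $K$ contains no eigenvector of $X$. Since $X$ is diagonalizable, $K$ is not invariant under $X$. Choose $v\in K$ with $q_\infty(Xv)>0$, and complete $v,Xv$ to a basis of $\R^D$ by vectors $v_3,\dots,v_D$. In \eqref{orbit} substitute
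\[
\xi=h^{-1}\eta_1v+\eta_2Xv+h\sum_{i\ge3}\eta_iv_i,\qquad s=e^{h\sigma},\quad\sigma\in\R .
\]
This change of variables does not depend on $\sigma$ or $c$. As $h\to0$,
\[
s^X\xi=h^{-1}\eta_1v+(\sigma\eta_1+\eta_2)Xv+O(h),
\]
and $v\in\ker q_\infty$. So $q_\infty(s^X\xi)\to q_\infty(Xv)(\sigma\eta_1+\eta_2)^2$. Taking limits once more in $c$ and $\sigma$, we find that the functions $\Psi((b_1\eta_1+b_2\eta_2)^2)$, $b\in\R^2$, are R-bounded on $L^p(\R^D)$. Testing on tensor products shows that they are R-bounded on $L^p(\R^2)$. This contradicts Lemma \ref{lem:bes}.
\end{proof}

\begin{pro}\label{pro:nec}
Let $\Gamma\subset\Omega$ be an open semialgebraic cone, and let $F$ be bounded and non-constant. If $F(N)1_\Gamma(D_t)$ is bounded on $L^p(\cN)$ for some $p\in(1,\infty)\setminus\{2\}$, then $\{q_\tau^*:\tau\in\Gamma\}$ is rectangular.
\end{pro}
\begin{proof}
Passing to the adjoint, we may assume $p<2$. The function $\Psi$ of Proposition \ref{pro:untwist} is bounded and continuous. It is non-constant, as one sees from the Taylor coefficients of $e^{u/8}\Psi(u)$. The positive square root of a matrix and its inverse on its range are defined by first order formulas, so $\{q_\tau^*:\tau\in\Gamma\}$ is semialgebraic. Also $q^*_{\tau/c}=c\,q_\tau^*$ for $c>0$. Now apply Propositions \ref{pro:untwist} and \ref{pro:rigid}.
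\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Assume (i). By Theorem \ref{thm:upper}, $\|\PP_m\|_{p\to p}$ grows at most polynomially, so the Abel series converges in norm. For $R=e^{-h}$,
\[
\sum_mR^m\PP_m=\frac1{d!}\int_0^\infty e^{-u}u^d\,S^{d}_{u/h}\,du,
\]
as one checks on the range of each $\PP_m$. Since $d>\gamma(p)$, \eqref{unif} shows that the Abel means are uniformly bounded on every $L^p$, $1<p<\infty$. They converge strongly to $I$ on $L^2$. So they do on $L^p$, by H\"older's inequality and density. This proves (ii).

Clearly (ii) implies (iii), with $F(N)=\PP_0$. Finally, (iii) implies (i) by Proposition \ref{pro:nec} with $\Gamma=\Omega$ and Lemma \ref{lem:dual}.
\end{proof}

\subsection{Pencils and the Cauchy--Szeg\H{o} projection}
\begin{proof}[Proof of Corollary \ref{cor:two}]
By the Kronecker normal form \cite{To}, a pencil of real skew-symmetric matrices is congruent to a direct sum of zero blocks, pencils invertible for all $\tau\ne0$, Jordan pencils, and singular blocks of odd order at least three. The kernel of a singular block is a line that varies with $\tau$. By Lemma \ref{lem:metric} we may take the blocks to be orthogonal. By Lemma \ref{lem:rect}, the sum is rectangular if and only if each block is. Blocks of the first two kinds are rectangular, and singular blocks are not.

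For a Jordan pencil, $\mathcal B^\tau=|A^t|\oplus|A|$, where $|A|=(A^tA)^{1/2}$. The case $k=1$ is clear. For $k=2$ we have $|A|=(A^tA+a^2I)/\sqrt{4a^2+b^2}$, and
\[
|Av|^2+a^2|v|^2\approx a^2v_1^2+(a^2+b^2)v_2^2 .
\]
The same holds for $A^t$ with $v_1$ and $v_2$ exchanged. So the block is rectangular.

Let $k\geq3$, and suppose that the block is rectangular. Let $A$ and $A'$ correspond to $(a,b)=(\ve,1)$ and $((1+\eta)\ve,1)$. For small $\ve$, each of the finitely many linear forms in $\tau$ given by $\mathcal V$ changes by a factor $1+O(\eta)$ between these points. So for a small fixed $\eta>0$, Lemma \ref{lem:slow} gives $|A|\approx|A'|$ as quadratic forms, uniformly as $\ve\to0$. Take $v=(1,-\ve,\dots,(-\ve)^{k-1})$. Then $|Av|=\ve^k$ and $|A'v|\ge\eta\ve$. Hence
\[
\langle|A|v,v\rangle\le|Av||v|\lesssim\ve^k,\qquad\langle|A'|v,v\rangle\ge|A'v|^2/\|A'\|\gtrsim\ve^2,
\]
a contradiction.
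\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:szego}]
The Siegel realization has the following description \cite[Chapter V]{Sa}. The space $\R^r$ is a simple Euclidean Jordan algebra whose rank is that of the domain, and $\Gamma$ is its symmetric cone. There is a unital Jordan representation $\varrho$ of $\R^r$ by Hermitian matrices on $\CC^n$, with $n\geq1$ in the non-tube case. Define $\Phi$ by $\tau\cdot\Phi(\zeta,\zeta')=\langle\varrho(\tau)\zeta,\zeta'\rangle$. The domain is $\{(\zeta,z):\operatorname{Im}z-\Phi(\zeta,\zeta)\in\Gamma\}$. Its Shilov boundary $z=t+i\Phi(\zeta,\zeta)$ is the group $\cN$ with $B=\operatorname{Im}\Phi$, and $\mathcal B^\tau=\varrho(\tau)$ for $\tau\in\overline\Gamma$. The Cauchy--Szeg\H{o} kernel is \cite{Gi}
\[
\frac{2^{n-r}}{\pi^{n+r}}\int_\Gamma e^{i\tau\cdot(z-\overline{z'})+2\tau\cdot\Phi(\zeta,\zeta')}\det{}_{\CC}\varrho(\tau)\,d\tau .
\]
Comparison with \eqref{fibre} shows that the Cauchy--Szeg\H{o} projection is $\mathbb S=\PP_01_\Gamma(D_t)$.

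Suppose that $\mathbb S$ is bounded on $L^p(\cN)$. By Proposition \ref{pro:nec} and Lemma \ref{lem:rect}, $\{q_\tau:\tau\in\overline\Gamma\}$ is rectangular. So $\ker\varrho(\tau)$ takes finitely many values on $\overline\Gamma$. But a simple Euclidean Jordan algebra of rank at least two has infinitely many idempotents, and they lie in $\overline\Gamma$. By simplicity $\varrho$ is injective, so it maps them to distinct orthogonal projections. These have distinct kernels, a contradiction.

For the bounded realization we use a dilation argument, as is done for tube domains in \cite{BB,BG}. Let $\mathbf c$ be the Cayley transform from $\cN$ to the compact Shilov boundary. There is a continuous nowhere vanishing function $j$ on $\cN$ such that $f\mapsto j\cdot(f\circ\mathbf c)$ is a unitary map between the two $L^2$ spaces which identifies the Hardy spaces \cite{Ko}. So $L^p$ boundedness in the bounded realization would give
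\[
\int_\cN|\mathbb S\phi|^p|j|^{2-p}\le C\int_\cN|\phi|^p|j|^{2-p},\qquad\phi\in C_c(\cN).
\]
Since $\mathbb S$ commutes with the dilations of $\cN$, we may replace $j(\zeta,t)$ by $j(\ve\zeta,\ve^2t)$. Let $\ve\to0$. By Fatou's lemma, $\mathbb S$ would be bounded on $L^p(\cN)$, which we have just excluded.
\end{proof}

\end{document}
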